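# The fine singular transfer for the Jacquet–Rallis trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudouard and Zydor proved that, for matching test functions, the geometric terms of the Jacquet–Rallis trace formulas agree at every rational point of the categorical quotient. We refine this equality. Each geometric term, linear or unitary, is expanded as a series of invariant distributions, with the same index set on both sides, and the transfer is shown to hold term by term. The terms of maximal rank are nonzero Euler products of integrals of Kloosterman type. This yields, at every place, transfer identities for infinite families of distributions supported on the nilpotent cone.

## 1. Introduction

### 1.1. Main results

**1.1.1. The singular transfer.** Let $E/F$ be a quadratic extension of number fields, with quadratic character $\eta$, and let $\mathbb A$ be the adele ring of $F$. The Jacquet–Rallis comparison involves the group $G'_E=\operatorname{Res}_{E/F}(GL_n\times GL_{n+1})$ and the groups $U'_\Phi=U(\Phi)\times U(\Phi\oplus1)$. Here $\Phi$ runs over the classes of nondegenerate hermitian forms of rank $n$.

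The geometric sides constructed by Zydor [Zy] are sums of distributions $I_a^\eta$ and $I_a^\Phi$. They are indexed by the rational points $a$ of the common categorical quotient $\tilde{\mathcal A}$.

Functions $f\in C_c^\infty(G'_E(\mathbb A))$ and $f^\Phi\in C_c^\infty(U'_\Phi(\mathbb A))$ *match* if they are pure tensors with the same regular semisimple orbital integrals at every place. We use the transfer factors and measures of [CZ]. If $f$ matches every $f^\Phi$, the main theorem of [CZ] states that

$$I_a^\eta(f)=\sum_\Phi I_a^\Phi(f^\Phi)\qquad (a\in\tilde{\mathcal A}(F)).\tag{1.1}$$

It is also shown there that these distributions are *stable*: they vanish on a function whose regular semisimple orbital integrals vanish at some place.

**1.1.2. Earlier work.** The comparison was extended to Schwartz functions in [BPCZ], and to Fourier–Jacobi periods in [BLX]. These extensions give one identity for each $a$.

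The closest work to ours is that of Lu [Lu]. He computes $I_a^\eta$ for test functions with regular support. He also compares, locally, the regular orbital integrals of a singular fibre with the semisimple orbital integrals of the unitary groups; see also Xiao [Xi]. These comparisons involve finitely many distributions in each fibre. Yet singular fibres contain continuous families of orbits, already for $n=2$, a case studied by W. Zhang [Zh1].

**1.1.3. The index set.** For a number field $K$, let $\mathcal T(K,n)$ consist of the symbol $0$ and of the pairs $(m,\xi)$ with

$$m\ge2,\qquad \xi=(\xi_0,\dots,\xi_{d-1})\in K^d,\qquad d\ge1,\qquad \xi_{d-1}\ne0,\qquad md\le n .$$

Such a pair is *complete* if $md=n$.

Let $a\in\tilde{\mathcal A}(F)$. On the linear side, the stabilizer of a semisimple element above $a$ has the form $\prod_i\operatorname{Res}_{F_i/F}GL_{n_i}$. Put

$$\mathcal T_a=\prod_i\mathcal T(F_i,n_i).$$

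This set is infinite as soon as some $n_i\ge2$. An element is complete if all its components are.

**1.1.4. The main result.** For $\tau\in\mathcal T_a$ we construct distributions $I^\eta_{a,\tau}$ and $I^\Phi_{a,\tau}$ by one procedure, applied separately to each side. The construction depends on an additive character and a Cayley transform, which we take to be the same on both sides.

**Theorem 1.1.4.1.** *Let $a\in\tilde{\mathcal A}(F)$.*

1. *The distributions $I^\eta_{a,\tau}$ and $I^\Phi_{a,\tau}$ are stable and supported in the fibre above $a$. There are absolutely convergent expansions*
$$I_a^\eta=\sum_{\tau\in\mathcal T_a}I^\eta_{a,\tau},\qquad I_a^\Phi=\sum_{\tau\in\mathcal T_a}I^\Phi_{a,\tau}.$$
2. *If $f$ matches $f^\Phi$ for every $\Phi$, then for every $\tau\in\mathcal T_a$*
$$I^\eta_{a,\tau}(f)=\sum_\Phi I^\Phi_{a,\tau}(f^\Phi).$$
3. *If $\tau$ is complete, then $I^\Phi_{a,\tau}$ is nonzero for exactly one $\Phi$. This distribution and $I^\eta_{a,\tau}$ are nonzero Euler products.*

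Summing over $\tau$ gives back (1.1), which is one of the inputs of the proof.

**1.1.5. Complementary results.** In the infinitesimal setting, the Euler factors of a complete term are the explicit convergent integrals (5.1). They are supported on the nilpotent cone, and they satisfy a transfer identity at every place, archimedean places included (Theorem 6.2.2.1). At the other extreme, the term $\tau=0$ is finite under dilations (Proposition 5.4.1.1).

One would like a closed formula for every term. We do not obtain one when $\tau$ is not complete. Nor do we compute the constants in the local identities, beyond showing that their product is $1$.

### 1.2. Strategy and plan

**1.2.1.** By the descent of [CZ], it is enough to treat the nilpotent term for the action of a unitary or linear group on pairs $(A,b)$, where $A$ is an endomorphism and $b$ a vector.

We apply Poisson summation to $A$ along longer and longer isotropic flags, in the spirit of the Fourier expansion of cusp forms on $GL_n$ [Sh]. This introduces a dual endomorphism $B$. The index $(m,\xi)$ records the first nonzero moments $\xi_j=\langle b,B^{m-1}A^jb\rangle$.

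The pieces so obtained are not integrable. The key step is to show that each piece is the kernel of another test function, so that it can be regularized. The operators which achieve this also act at a split place, where the two sides coincide. There they separate the terms of (1.1).

**1.2.2.** Take $n=2$, and let $e$ be a nonzero isotropic vector with stabilizer $N$. The nilpotent elements $(x\,ee^*,e)$, $x\in F$, are pairwise non-conjugate. Poisson summation in $x$ produces, for $\xi\in F^\times$, the term

$$\int_{N(\mathbb A)\backslash U(\mathbb A)}\int_{\mathbb A}f\big(g^{-1}(x\,ee^*,e)\big)\,\psi(\xi x)\,dx\,dg .$$

There is a linear analogue, twisted by $\eta$. At an unramified inert place where $\xi$ has valuation $r\geq0$, the local factors for the unit functions are $\lfloor r/2\rfloor+1$ and $\sum_{s=0}^r(-1)^s(s+1)$. They differ by the sign $\eta_v(\xi)$, and the product of the $\eta_v(\xi)$ over all places is $1$.

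**1.2.3. Plan.** Section 2 fixes notation. Part I constructs the expansion of the nilpotent term, on both sides at once. Part II proves the transfer.

## 2. General notation

### 2.1. Hermitian spaces

**2.1.1.** In this section and in Part I, $F$ is any number field. We fix a nontrivial character $\psi$ of $F\backslash\mathbb A$. Adelic vector spaces and unipotent groups carry the measure for which the rational points have covolume $1$.

Let $\mathcal E$ be a quadratic extension of $F$, or $F\times F$. Let $V$ be a free $\mathcal E$-module of rank $n$, with a nondegenerate hermitian form $\langle\ ,\ \rangle$ that is linear in the second variable. A *subspace* of $V$ is an $\mathcal E$-submodule, not necessarily free.

Let $U$ be the unitary group, $\mathfrak h$ the space of self-adjoint endomorphisms, and $\mathfrak x=\mathfrak h\times V$. The group acts by $g(A,b)=(gAg^{-1},gb)$, and on functions by $(gf)(X)=f(g^{-1}X)$. The form $\operatorname{tr}(AB)$ is nondegenerate on $\mathfrak h$.

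We write $uy^*$ for the map $x\mapsto\langle y,x\rangle u$. For a subspace $W$, let $W\!\cdot\! V\subset\mathfrak h$ be the span of the elements $uy^*+yu^*$ with $u\in W$, $y\in V$. Then

$$(W\!\cdot\!V)^\perp=\{X\in\mathfrak h: XW=0\},\qquad (W\!\cdot\!V)\,W^\perp\subset W .\tag{2.1}$$

**2.1.2.** In the *hermitian case*, $\mathcal E$ is a field and we put $\omega=1$. In the *linear case*, $\mathcal E=F\times F$. Then $U=GL_n$ and $\mathfrak x=\mathfrak{gl}_n\times F^n\times(F^n)^*$. We put $\omega=\eta\circ\det$, where $\eta$ is an idele class character of order at most $2$.

A finite place $v$ is *split* if $\mathcal E_v=F_v\times F_v$ and $\omega_v=1$.

### 2.2. The nilpotent term

**2.2.1.** Let $\mathcal N\subset\mathfrak x$ be the set of $(A,b)$ such that $A$ is nilpotent and $\langle b,A^jb\rangle=0$ for all $j$. For $f\in\mathcal S(\mathfrak x(\mathbb A))$ put

$$\Theta(f)=\sum_{X\in\mathcal N(F)}f(X),\qquad K_f(g)=\Theta(gf).$$

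We recall the nilpotent term $I(f)$ from [CZ, §§5.1, 5.2, 10.2]. It is the constant term in $T$ of the absolutely convergent integral, over $[U]=U(F)\backslash U(\mathbb A)$ and against $\omega$, of a truncated kernel. This kernel is $K_f$ plus a sum of truncated translates of the functions

$$k_P(f,g)=\sum_{X\in(\tilde{\mathfrak m}_P\cap\mathcal N)(F)}\int_{\tilde{\mathfrak n}_P(\mathbb A)}f(g^{-1}(X+Y))\,dY,$$

attached to proper parabolic subspaces $\tilde{\mathfrak m}_P\oplus\tilde{\mathfrak n}_P$ of $\mathfrak x$. The vector part of $\tilde{\mathfrak n}_P$ is a nonzero isotropic subspace of $V$.

The distribution $I$ is $\omega$-equivariant and continuous in the archimedean component of $f$. It is stable [CZ, §§6.2, 11.2].

**2.2.2.** The proof of the next lemma borrows the regularization of theta integrals by Hecke operators, from Kudla–Rallis [KR] and Ichino [Ic].

**Lemma 2.2.2.1.** *If $K_f$ is integrable, then $I(f)=\int_{[U]}K_f\,\omega$. In particular, for any $f$, the number $I(f)$ depends only on the function $K_f$.*

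*Proof.* Choose a split place $u$ such that $f$ is $GL_n(\mathcal O_u)$-invariant. Let $q$ be its residue cardinality and $\varpi$ a uniformizer. Put $e(r,s)=\frac12r(n-r)+\frac12s(n-s)$.

Let $z$ be the spherical Hecke operator with Satake transform

$$\prod_{(J,J')}\Big(\prod_{j\in J}x_j\prod_{j\in J'}x_j^{-1}-q^{-e(|J|,|J'|)-|J|-|J'|}\Big).$$

Here $J,J'$ run over disjoint subsets of $\{1,\dots,n\}$, not both empty. At the parameter of the trivial representation, each monomial is at least $q^{-e(|J|,|J'|)}$. Hence $z(\mathbf 1)\neq0$.

Given $P$, let $Q$ be the stabilizer of the vector part of $\tilde{\mathfrak n}_P$. At $u$ it has a Levi factor $GL_r\times GL_{n-r-s}\times GL_s$ with $r+s>0$. The central element $\zeta=(\varpi,1,\varpi^{-1})$ acts trivially on $\tilde{\mathfrak m}_P$. The function $k_P(f,\cdot)$ is left invariant under the unipotent radical of $Q$, and

$$k_P(f,\zeta g)=\delta_Q(\zeta)\,q^{-r-s}k_P(f,g),\qquad \delta_Q(\zeta)=q^{-2e(r,s)} .$$

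So normalized translation by $\zeta$ has eigenvalue $q^{-e(r,s)-r-s}$. In the Hecke algebra of the Levi factor, one of the factors of $z$ therefore kills $k_P(f,\cdot)$.

Thus $k_P(zf,\cdot)=0$ for all proper $P$, and the truncated kernel of $zf$ is $K_{zf}$. We get

$$z(\mathbf 1)I(f)=I(zf)=\int_{[U]}K_{zf}\,\omega=z(\mathbf 1)\int_{[U]}K_f\,\omega .$$

For the last assertion, apply this to a difference of two functions with the same kernel. ∎

# Part I. The expansion of the nilpotent term

## 3. Algebraic preliminaries

### 3.1. Words and flags

**3.1.1.** In this section the base is $F$, a completion of $F$, or $F_\infty$. We consider words $w$ in two letters $A,B$, and write $|w|$ for the number of letters $B$.

Given $(A,B,b)\in\mathfrak h\times\mathfrak h\times V$, put $\mu_w=\langle b,w(A,B)b\rangle$. Let $W_j$ be the subspace spanned by the vectors $wb$ with $|w|<j$. Thus

$$W_0=0,\qquad AW_j\subset W_j,\qquad BW_j\subset W_{j+1}.$$

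Fix $m\ge1$ and put $i=\lfloor m/2\rfloor$. Let $\mathcal Z_m$ be the set of triples such that $A$ is nilpotent and $\mu_w=0$ whenever $|w|<m-1$. For such a triple,

$$W_j\perp W_{j'}\quad\text{if } j+j'\le m .\tag{3.1}$$

So $W_1\subset\dots\subset W_i$ is an isotropic flag. Let $\mathfrak p\subset\mathfrak h$ be the space of endomorphisms preserving it, and let $\mathfrak n=\mathfrak p^\perp$. The space $\mathfrak n$ consists of the $X$ with $XW_j\subset W_{j-1}$ for $1\le j\le i$ and $XW_i^\perp\subset W_i$.

**3.1.2.** Call a word $w$ *short* if $2|w|\le m-1$, or if $2|w|=m$ and the leftmost letter of $w$ is $B$. Deleting the leftmost letter of a short word gives a short word.

**Lemma 3.1.2.1.** *Let $(A,B,b)\in\mathcal Z_m$ and $l=|w|$, and suppose $x\equiv wb \bmod W_l$.*

1. *If $Aw$ is short and $A'\in A+\mathfrak n+W_l\!\cdot\!V$, then $A'x\equiv Awb \bmod W_l$.*
2. *If $Bw$ is short and $B'\in B+\mathfrak p+W_{l+1}\!\cdot\!V$, then $B'x\equiv Bwb\bmod W_{l+1}$.*

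*Proof.* In both cases $x\in W_{l+1}$.

In the first case $2l+1\le m$, so $x\in W_l^\perp$ by (3.1). Both $\mathfrak n$ and $W_l\!\cdot\!V$ send $x$ into $W_l$, and $AW_l\subset W_l$.

In the second case $l+1\le i$, so $W_{l+1}$ is isotropic. Both $\mathfrak p$ and $W_{l+1}\!\cdot\!V$ send $x$ into $W_{l+1}$, and $BW_l\subset W_{l+1}$. ∎

**3.1.3.** Let $|w|\le m-1$. Cut $w$ in the middle, so that $\mu_w=\langle w'b,w''b\rangle$ with $w',w''$ short. By (3.1),

$$\langle x',x''\rangle=\mu_w\quad\text{whenever } x'\equiv w'b\bmod W_{|w'|}\ \text{ and }\ x''\equiv w''b\bmod W_{|w''|}.\tag{3.2}$$

### 3.2. Cells

**3.2.1.** The *cell of order $m$* through $(A,B,b)\in\mathcal Z_m$ is

$$\Lambda=(A+\mathfrak n)\times(B+\mathfrak p)\times\{b\}.$$

By Lemma 3.1.2.1 and induction on the length of a short word $w$, the class of $wb$ modulo $W_{|w|}$ is constant on $\Lambda$. Hence the flag $W_1,\dots,W_i$ is constant on $\Lambda$. So is $W_{i+1}$ when $m$ is odd.

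By (3.2), the moments $\mu_w$ with $|w|\le m-1$ are constant on $\Lambda$. Also $A+\mathfrak n$ consists of nilpotent elements. It follows that the cells of order $m$ form a $U$-stable partition of $\mathcal Z_m$.

We put $\Gamma(\Lambda)=(\mu_w)_{|w|=m-1}$. Since $A^n=0$, this family lies in a fixed finite-dimensional space.

## 4. Expansion of the kernel

### 4.1. Poisson summation

**4.1.1.** For a rational cell $\Lambda$ through $(A,B,b)$, put

$$\delta_\Lambda(f)=\int_{\mathfrak n(\mathbb A)}f(A+X,b)\,\psi(\operatorname{tr}BX)\,dX .$$

This does not depend on the rational point chosen in $\Lambda$. By Fourier inversion in $A$, it is also an integral of the partial Fourier transform $\hat f$ over $B+\mathfrak p(\mathbb A)$. For a local cell, the same formula defines $\delta_\Lambda$ up to a scalar.

Let $\Theta^{(m)}$ be the sum of the $\delta_\Lambda$ over all rational cells of order $m$. Let $\Theta_{m,\Gamma}$ be the part of this sum where $\Gamma(\Lambda)=\Gamma$. These linear forms are $U(F)$-invariant.

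**Proposition 4.1.1.1.** *These sums converge absolutely. We have $\Theta=\Theta^{(2)}$, and $\Theta_{m,0}=\Theta^{(m+1)}$ for all $m$.*

*Proof.* Let $\|\Lambda\|$ be $1$ plus the distance from the origin to $\Lambda(F_\infty)$. We use the two integral expressions for $\delta_\Lambda$.

Their finite components show that $\delta_\Lambda(f)=0$ unless $\Lambda$ meets a lattice $\mathcal L$ depending only on $f$. Their archimedean components give $|\delta_\Lambda(f)|\ll_N\|\Lambda\|^{-N}$ for every $N$. This bound is uniform in $\mathfrak n$ and $\mathfrak p$, because sublattices of a fixed lattice have covolume bounded below.

Suppose that $\Lambda$ meets $\mathcal L$. For a short word $w$ with exponents less than $n$, the class of $wb$ modulo $W_{|w|}$ is constant on $\Lambda$. So it lies in the image of a fixed lattice, and its size is polynomially bounded in $\|\Lambda\|$.

By induction, each $W_j$ with $j\le i$ is spanned by lattice vectors of polynomial size. By Cramer's rule the same holds for $\mathfrak n$ and $\mathfrak p$. Hence $\Lambda$ contains a point of $\mathcal L$ of polynomial size. A cell is determined by any of its points, so the number of such cells with $\|\Lambda\|\le R$ grows polynomially in $R$. Absolute convergence follows.

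If $m$ is even, the cells of order $m+1$ are exactly the cells of order $m$ with $\Gamma=0$.

Let $m$ be odd. Then $\mathcal Z_{m+1}$ is the union of the cells of order $m$ with $\Gamma=0$. Adding $W_{i+1}$ to the flag gives spaces $\mathfrak n'\supset\mathfrak n$ and $\mathfrak p'\subset\mathfrak p$. By §3.2.1, $\mathcal Z_{m+1}$ is partitioned into sets

$$(A+\mathfrak n')\times(B+\mathfrak p)\times\{b\}.$$

Each of these is a union of cells of order $m$, indexed by $\mathfrak n'/\mathfrak n$. It is also a union of cells of order $m+1$, indexed by the dual space $\mathfrak p/\mathfrak p'$. Poisson summation on $\mathfrak n'/\mathfrak n$ identifies the two sums.

Finally, for $m=1$ we have $\mathfrak n=0$, so $\Theta_{1,0}=\Theta$. ∎

### 4.2. Multipliers

**4.2.1. Construction.** Let $k$ be $F_\infty$ or a non-archimedean completion of $F$. Fix $m$ and a bound, at least $n$, for the exponents of $A$.

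List the short words obeying this bound as $w_0=1,w_1,\dots,w_N$. Order them by increasing $|w|$, and then by increasing number of leftmost letters $A$. For $j\ge1$, the word $w_j$ is $Aw_p$ or $Bw_p$ for some $p=p(j)<j$.

Let $\mathcal S_j$ be the Schwartz space in the variables $(A,u_0,\dots,u_j)\in\mathfrak h(k)\times V(k)^{j+1}$, so that $\mathcal S_0=\mathcal S(\mathfrak x(k))$. Fix $\rho\in C_c^\infty(V(k))$ equal to $1$ near $0$.

If $w_j=Aw_p$, define $M_j:\mathcal S_{j-1}\to\mathcal S_j$ and $R_j:\mathcal S_j\to\mathcal S_{j-1}$ by

$$M_j\phi=\phi\cdot\rho(u_j-Au_p),\qquad R_j\phi=\phi|_{u_j=Au_p}.$$

If $w_j=Bw_p$, use the same formulas after Fourier transform in $A$, with the dual variable $B$ in place of $A$. These maps are continuous, and $R_jM_j=1$.

Let $\sigma(u_0,\dots,u_N)$ be a smooth function. In the archimedean case, assume that all its derivatives have polynomial growth. Put

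$$L_\sigma=R_1\cdots R_N\;\sigma\;M_N\cdots M_1 .$$

This is a continuous operator on $\mathcal S(\mathfrak x(k))$, and $L_1$ is the identity.

**4.2.2.** For a cell $\Lambda$ of order $m$ over $k$, let $\mathcal U_\Lambda$ be the set of tuples such that $u_j\equiv w_jb\bmod W_{|w_j|}$ for all $j$.

**Proposition 4.2.2.1.** *If $\sigma$ takes the constant value $c$ on $\mathcal U_\Lambda$, then $\delta_\Lambda\circ L_\sigma=c\,\delta_\Lambda$.*

*Proof.* Call a distribution on $\mathfrak h(k)$ *elementary* if it is a multiple of

$$\phi\mapsto\int_{\mathfrak a}\phi(A'+X)\,\psi(\operatorname{tr}B'X)\,dX$$

for a linear subspace $\mathfrak a$. Call $A'+\mathfrak a$ its *position* and $B'+\mathfrak a^\perp$ its *frequency*. The Fourier transform of an elementary distribution is elementary, with the roles of position and frequency exchanged.

Let $u\in V(k)$. By Fubini's theorem, an elementary distribution is an integral of elementary distributions attached to $\{X\in\mathfrak a:Xu=0\}$. Each of these has its position inside the old position, and $A\mapsto Au$ is constant on it. By (2.1), its frequency is the old frequency plus $(\mathcal Eu)\!\cdot\!V$. The same statement holds with position and frequency exchanged.

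Apply this to $R_1,\dots,R_N$ in turn. It writes $\delta_\Lambda\circ R_1\cdots R_N$ as an iterated integral of linear forms

$$\Psi\mapsto\delta\big(\Psi(\cdot,u_0,\dots,u_N)\big),$$

with $\delta$ elementary and $u_0=b$. It suffices to show that every tuple which occurs lies in $\mathcal U_\Lambda$.

We argue by induction on $j$. Put $p=p(j)$ and $l=|w_p|$.

If $w_j=Aw_p$, the letter $B$ has so far been applied only to vectors of $W_l$. So the current position lies in $A+\mathfrak n+W_l\!\cdot\!V$.

If $w_j=Bw_p$, the letter $A$ has so far been applied only to vectors of $W_{l+1}$. So the current frequency lies in $B+\mathfrak p+W_{l+1}\!\cdot\!V$.

In both cases Lemma 3.1.2.1 gives $u_j\equiv w_jb\bmod W_{|w_j|}$. ∎

The operator $L_\sigma$ need not commute with $U(k)$. This causes no harm, because the proposition applies to all local cells, and these are permuted by $U(k)$.

By (3.2), $\Gamma(\Lambda)$ is the constant value on $\mathcal U_\Lambda$ of a quadratic map $\gamma(u)$ that does not depend on $\Lambda$. For a function $\varphi$ of $\Gamma$, write $L[\varphi]=L_{\varphi\circ\gamma}$. Letting this operator act on the component at $k$ of an adelic function, we obtain

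$$\Theta_{m,\Gamma}(g\,L[\varphi]f)=\varphi(\Gamma)\,\Theta_{m,\Gamma}(gf)\qquad(g\in U(\mathbb A)).\tag{4.1}$$

**4.2.3. Differential operators.** Let $k=F_\infty$ and let $\sigma$ be a polynomial. Then $L_\sigma$ is a differential operator in $A$ with polynomial coefficients.

Indeed, let $D$ be such an operator, with coefficients polynomial in $u_0,\dots,u_j$. Since $\rho=1$ near $0$, the operator $R_jDM_j$ is obtained from $D$ by substituting $Au_p$ or $Bu_p$ for $u_j$, on the left. Here the entries of $B$ act as derivations.

Take for $\sigma$ the pairing in (3.2). For each $w$ with $|w|\le m-1$, we obtain a $U$-invariant differential operator $D_w$ with principal symbol $\mu_w$. It is homogeneous of degree $2$ in $b$. It acts on $\delta_\Lambda$ by the scalar $\mu_w(\Lambda)$, for every cell $\Lambda$ of order $m$.

## 5. Global distributions

### 5.1. Construction

**5.1.1.** Call a linear form $\Theta'$ on $\mathcal S(\mathfrak x(\mathbb A))$ *admissible* if the following holds. Once the finite component of $f$ is fixed, there is a continuous operator $L$ on the archimedean component such that

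$$\Theta'(gf)=\Theta(g\,Lf)\quad\text{for all }g\in U(\mathbb A).$$

We then put $I'(f)=I(Lf)$. By Lemma 2.2.2.1, this number depends only on the function $g\mapsto\Theta'(gf)$. It is the integral of that function against $\omega$ whenever the function is integrable. The distribution $I'$ is $\omega$-equivariant and continuous.

**Proposition 5.1.1.1.** *For $m\ge2$, the forms $\Theta^{(m)}$ and $\Theta_{m,\Gamma}$ are admissible. The associated distributions satisfy*

$$I^{(2)}=I,\qquad I^{(m)}=\sum_\Gamma I_{m,\Gamma},\qquad I_{m,0}=I^{(m+1)} .$$

*For a fixed finite component of $f$, the $\Gamma$ which contribute lie in a lattice, and for every $N$ we have $|I_{m,\Gamma}(f)|\le(1+|\Gamma|)^{-N}\nu_N(f)$ for a continuous seminorm $\nu_N$.*

*Proof.* We know that $\Theta^{(2)}=\Theta$. Suppose that $\Theta^{(m)}$ is admissible.

If $\delta_\Lambda(gf)\ne0$, the finite component of $g^{-1}\Lambda$ meets a compact set determined by the supports of $f$ and $\hat f$. Since $\Gamma$ is $U$-invariant, $\Gamma(\Lambda)$ lies in a lattice which does not depend on $g$.

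Choose an archimedean bump function $\varphi$ which equals $1$ at $0$ and vanishes at the other points of this lattice. Put $\varphi_\Gamma=\varphi(\cdot-\Gamma)$. By (4.1),

$$\Theta_{m,\Gamma}(gf)=\Theta^{(m)}(g\,L[\varphi_\Gamma]f).$$

So $\Theta_{m,\Gamma}$ is admissible. By Proposition 4.1.1.1, so is $\Theta^{(m+1)}$.

The function $\varphi_\Gamma\circ\gamma$ is supported where $1+|u|^2\gg|\Gamma|$, and its derivatives grow polynomially in $u$, uniformly in $\Gamma$. Hence $L[\varphi_\Gamma]f$ decreases rapidly with $\Gamma$ in the Schwartz topology. This gives the estimate.

Finally, $\sum_\Gamma L[\varphi_\Gamma]f$ and $f$ have the same kernel for $\Theta^{(m)}$. This gives the expansion. ∎

Each $I_{m,\Gamma}(f)$ depends only on the restriction of $f$ to $\mathcal N(\mathbb A)$, because $(A+\mathfrak n)\times\{b\}\subset\mathcal N$ for $m\ge2$.

### 5.2. Vanishing of the noncommutative terms

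**5.2.1.** Fix an embedding $F\to\mathbb C$. It identifies $\mathfrak x\otimes\mathbb C$ with the space of triples $(A,b,c)\in\mathfrak{gl}_n\times\mathbb C^n\times(\mathbb C^n)^*$. Polynomial differential operators on this space act on test functions at the corresponding place.

Their symbols are polynomials in $(A,b,c)$ and in dual variables $(B,\beta,\alpha)$, where $\beta$ is a covector and $\alpha$ a vector. The vector fields of the action of $\mathfrak{gl}_n$ form a matrix $\mathcal M$ whose symbol is, up to a constant,

$$[A,B]+b\beta-\alpha c .$$

Every $\omega$-equivariant distribution $T$ satisfies $T\circ\mathcal M=0$.

Give weight $1$ to $b$ and $c$, and weight $-1$ to $\beta$ and $\alpha$. The two complex components of $D_w$ have symbols $cwb$ and $c\bar wb$, where $\bar w$ is the reversed word. We write $D_w$ for the first.

**Proposition 5.2.1.1.** *Suppose that $\Gamma\ne0$ and $I_{m,\Gamma}\ne0$. Then there is $(m,\xi)\in\mathcal T(F,n)$ such that $\Gamma(w)=\xi_j$, where $j$ is the number of letters $A$ in $w$ and $\xi_j=0$ for $j\ge d$.*

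*Proof.* Put $T=I_{m,\Gamma}$. By §4.2.3, $T\circ D_w=0$ for $|w|\le m-2$, and $T\circ D_w=\Gamma(w)T$ for $|w|=m-1$.

We first show that $T\circ D=0$ for every invariant operator $D$ of weight $2$ and of order at most $m-2$ in $A$. By the first fundamental theorem of invariant theory, the principal symbol of $D$ is a polynomial in traces of words and in contractions (covector)(word)(vector).

Since the weight is $2$, each monomial has a factor $cwb$, and necessarily $|w|\le m-2$. Subtracting operators of the form $D_wD'$, with $D'$ invariant, lowers the total order of $D$ and preserves the hypotheses. The claim follows by induction on the total order.

Now let $w=w'ABw''$ and $\tilde w=w'BAw''$ have $m-1$ letters $B$. Let $D'$ be the normally ordered matrix of operators with symbol $(w''b)(cw')$. For a suitable constant $\lambda$, the operator

$$D_w-D_{\tilde w}-\lambda\operatorname{tr}(\mathcal MD')$$

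is invariant, of weight $2$, and of order at most $m-2$ in $A$. Composing with $T$ gives $\Gamma(w)=\Gamma(\tilde w)$.

Thus $\Gamma(w)=\xi_j$ depends only on the number $j$ of letters $A$. Reversing a word conjugates its moment, so $\xi_j\in F$. Since $A$ is nilpotent, there is a last nonzero term $\xi_{d-1}$.

At a point of a cell with these moments, consider the vectors $B^lA^jb$ with $l<m$ and $j<d$. Their Gram matrix is block anti-triangular, and its anti-diagonal blocks are the invertible matrix $(\xi_{j+j'})$. Hence $md\le n$. ∎

**5.2.2.** For $\tau=(m,\xi)$, let $I_\tau$ be the corresponding $I_{m,\Gamma}$. Put $I_0=I^{(n+1)}$. By the proposition, $I_0=I^{(m)}$ for every $m>n$. We have proved the following.

**Theorem 5.2.2.1.** *There is an absolutely convergent expansion*

$$I=\sum_{\tau\in\mathcal T(F,n)}I_\tau$$

*into continuous $\omega$-equivariant distributions supported on $\mathcal N(\mathbb A)$.*

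### 5.3. Complete terms

**5.3.1.** Let $\tau=(m,\xi)$ with $md=n$. Put

$$V_\xi=\mathcal E[x,y]/(x^d,y^m),\qquad \langle p,p'\rangle=\ell(\bar p\,p'),$$

where $\ell(x^jy^l)$ is $\xi_j$ if $l=m-1$ and $0$ otherwise. This is a nondegenerate hermitian space.

Let $A_0$ and $B_0$ be multiplication by $x$ and by $y$, and let $b_0=1$. Let $\Lambda_0$ be the cell of order $m$ through this triple. Its flag is the filtration by the degree in $y$. Let $MN$ be the stabilizer of the flag, with $M$ preserving the grading.

For each place $v$ define

$$J_{\tau,v}(f)=\int_{N(F_v)\backslash U(F_v)}\left(\int_{\mathfrak n(F_v)}f\big(g^{-1}(A_0+X,b_0)\big)\,\psi_v(\operatorname{tr}B_0X)\,dX\right)\omega_v(g)\,dg.\tag{5.1}$$

The inner integral is left $N$-invariant. Indeed, $N$ acts on $A_0+\mathfrak n$ preserving the measure, and it preserves $\operatorname{tr}B_0X$ because $[A_0,B_0]=0$.

**Proposition 5.3.1.1.** *If $V\not\simeq V_\xi$, then $I_\tau=0$. If $V=V_\xi$, each $J_{\tau,v}$ is a nonzero continuous distribution, the outer integral in (5.1) converges absolutely, and*

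$$I_\tau(\otimes_vf_v)=\prod_vJ_{\tau,v}(f_v).$$

*Almost all factors equal $1$.*

*Proof.* Take a point of a rational cell with moments $\xi$. As in the proof of Proposition 5.2.1.1, the vectors $B^lA^jb$ with $l<m$, $j<d$ form a basis of $V$. By (3.1) and a dimension count, $W_l=W_{m-l}^\perp$, and $W_l$ is spanned by the basis vectors with fewer than $l$ letters $B$.

The pairing between $W_{l+1}/W_l$ and $W_{m-l}/W_{m-l-1}$ is perfect and is given by $\xi$. It follows that the associated graded of $(V,A,B,b)$ is $(V_\xi,A_0,B_0,b_0)$.

Splitting the flag compatibly with the form gives an isometry $V\simeq V_\xi$ which carries the cell to $\Lambda_0$. So the cells with moments $\xi$ form one $U(F)$-orbit. The stabilizer of $\Lambda_0$ acts trivially on the associated graded, so it is $N(F)$.

By §5.1.1, unfolding gives the product formula once we know that $g\mapsto\delta_{\Lambda_0}(gf)$ is integrable on $N(\mathbb A)\backslash U(\mathbb A)$. Use the Iwasawa decomposition. For $h\in M(\mathbb A)$, the value $\delta_{\Lambda_0}(hf)$ is the modulus character at $h$ times a Schwartz function of

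$$(h^{-1}A_0h,\ h^{-1}B_0h,\ h^{-1}b_0).$$

The modulus cancels against the quotient measure.

The entries of $h^{-1}$ are polynomials in this triple, because the vectors $B_0^lA_0^jb_0$ form a basis. So are the entries of its adjoint $h$. The orbit map is therefore a closed immersion of $M$. This proves local and global convergence, continuity, and the value $1$ at almost all places.

It remains to see that $J_{\tau,v}\neq0$. Proposition 4.2.2.1 holds at any single place, with the same proof. Write $u_{l,j}$ for the variable attached to $B^lA^j$. For $2l\le m-1$ and $j<d$, consider

$$\Big(\bigwedge_{l'<l,\ j'<d}u_{l',j'}\Big)\wedge u_{l,j}.$$

These polynomial expressions are constant on $\mathcal U_{g^{-1}\Lambda_0}$, and their values determine the coset $Ng$. They define a continuous injection $\iota$ of $N(F_v)\backslash U(F_v)$ into a vector space.

If $J_{\tau,v}=0$, Proposition 4.2.2.1 shows that

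$$\int\varphi(\iota(g))\,\delta_{\Lambda_0}(gf)\,\omega_v(g)\,dg=0$$

for all test functions $\varphi$ and $f$. Then $\delta_{\Lambda_0}=0$, which is absurd. ∎

### 5.4. The term $\tau=0$

**5.4.1.** For $t_1,t_2>0$, put $f_t(A,b)=f(t_1A,t_2b)$, where the dilations act at one archimedean place.

**Proposition 5.4.1.1.** *The function $t\mapsto I_0(f_t)$ is a finite linear combination of functions $t_1^{s_1}t_2^{s_2}(\log t_1)^{j_1}(\log t_2)^{j_2}$.*

*Proof.* The distribution $I_0$ is killed by $\mathcal M$, by all $D_w$, and by the $\operatorname{tr}A^j$ with $j\geq1$. Let $\mathcal D^0$ be the algebra of operators invariant under $GL_n$ and under both dilations. It contains the two Euler operators. So it suffices to show that $I_0\circ\mathcal D^0$ is finite-dimensional, for each complex embedding.

We pass to symbols and use the Nullstellensatz. It suffices to show that every homogeneous polynomial of positive degree, invariant under $GL_n$ and both dilations, vanishes on the set where

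$$[A,B]=\alpha c-b\beta,\qquad cwb=0\ \text{ for all } w,\qquad A\text{ is nilpotent}.$$

Let $Z\subset\mathbb C^n$ be the subspace generated by $b$ under $A$ and $B$. The covector $c$ kills $Z$. So $[A,B]$ induces $-b\beta$ on $Z$ and $\alpha c$ on $\mathbb C^n/Z$.

Two matrices whose commutator has rank at most one are simultaneously triangularizable [Gu]. Taking traces on $Z$ and on $\mathbb C^n/Z$, we find that $\beta wb=cw\alpha=0$ for all $w$. Also $\operatorname{tr}w=0$ whenever $w$ contains $A$.

The remaining generators of the $GL_n$-invariants are the $\operatorname{tr}B^j$ and the $\beta w\alpha$. No nonconstant monomial in these is invariant under both dilations. ∎

# Part II. The fine transfer

## 6. The infinitesimal case

### 6.1. Isolating a term at a split place

**6.1.1.** At a split place $v$ we identify $\mathfrak x(F_v)$ with $\mathfrak{gl}_n(F_v)\times F_v^n\times(F_v^n)^*$.

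**Proposition 6.1.1.1.** *Let $\tau\in\mathcal T(F,n)$. There are operators $L_{\mathbf r}$ on $\mathcal S(\mathfrak x(F_v))$, indexed by tuples of integers $\mathbf r=(r_2,\dots,r_m)$, such that for all $f$*

$$I_\tau(f)=\lim_{r_m\to\infty}\cdots\lim_{r_2\to\infty}I(L_{\mathbf r}f).$$

*They depend only on $F_v$, $\psi_v$, $n$ and $\tau$. In particular, they are the same in the linear case and for all hermitian spaces.*

*Proof.* Let $\varphi_r$ be the characteristic function of the $v$-adic ball of radius $q_v^{-r}$ around a given $\Gamma_0$. By (4.1) and Proposition 5.1.1.1,

$$I^{(m)}(L[\varphi_r]f)=\sum_\Gamma\varphi_r(\Gamma)\,I_{m,\Gamma}(f).$$

By dominated convergence, this tends to $I_{m,\Gamma_0}(f)$.

Apply this at order $m$ with the moments given by $\xi$, and at each lower order with $\Gamma_0=0$. For $\tau=0$, take $\Gamma_0=0$ at all orders up to $n$. The centres of the balls have coordinates in $F$, so they do not depend on $\mathcal E$ or $V$. ∎

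**Corollary 6.1.1.2.** *Each $I_\tau$ is stable.*

*Proof.* Choose $v$ different from the place where the orbital integrals vanish, and use the stability of $I$. ∎

### 6.2. Transfer

**6.2.1. The global identity.** Return to the extension $E/F$. A superscript $\eta$ denotes the linear case, and a superscript $V$ the case of a hermitian space $V$ over $E$. By [CZ, §13.3], matching functions satisfy

$$I^\eta(f)=\sum_VI^V(f^V).\tag{6.1}$$

**Theorem 6.2.1.1.** *For matching functions and every $\tau\in\mathcal T(F,n)$,*

$$I^\eta_\tau(f)=\sum_VI^V_\tau(f^V).$$

*Proof.* By stability we may assume, as in [CZ, §13.2], that only finitely many $f^V$ are nonzero. Choose a place $v$, split in $E$, at which $f$ and all the nonzero $f^V$ have the unit function as component.

The functions $L_{\mathbf r}f$ and $L_{\mathbf r}f^V$ have equal components at $v$, and their other components are unchanged. So they match. Apply (6.1) to them and pass to the limit by Proposition 6.1.1.1. ∎

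**6.2.2. The local identities.**

**Theorem 6.2.2.1.** *Let $\tau=(m,\xi)$ be complete. There are constants $c_v\in\mathbb C^\times$, almost all equal to $1$ and with product $1$, with the following property. For every place $v$, and every $f_v$ matching a family $(f_v^V)$ indexed by the hermitian spaces over $E_v$,*

$$J^\eta_{\tau,v}(f_v)=c_v\,J^{V_\xi}_{\tau,v}(f_v^{V_\xi}).$$

*Proof.* By Theorem 6.2.1.1 and Proposition 5.3.1.1, the products of the two sides over all places agree for matching functions.

At each place there are matching functions with $J^{V_\xi}_{\tau,v}(f_v^{V_\xi})\ne0$. This is clear if $v$ splits in $E$. At the other finite places, every function has a transfer [Zh2]. At the other archimedean places, the transferable functions are dense [Xu], and $J_{\tau,v}$ is continuous and nonzero. At almost all places we may take the unit functions, by the fundamental lemma [Yu].

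Fix such functions at all places, and let $c_v$ be the ratio of the two local values. Then $\prod_vc_v=1$. Varying the functions at one place gives the identity. ∎

## 7. The transfer theorem

### 7.1. Descent

**7.1.1.** Let $a\in\tilde{\mathcal A}(F)$, and fix a Cayley transform defined above $a$. We use the following results of [CZ].

1. To $f$ is attached a Schwartz function $f^\flat$ on the adelic points of a product $\mathfrak x^+\times\prod_i\mathfrak x_i$. Here $\mathfrak x_i$ is the linear space of rank $n_i$ over $F_i$, with character $\eta\circ N_{F_i/F}$. One has
$$I_a^\eta(f)=\Big(O\otimes\bigotimes_iI_i\Big)(f^\flat),$$
where $I_i$ is the nilpotent term of $\mathfrak x_i$, and $O$ is a regular semisimple adelic orbital integral on $\mathfrak x^+$ [CZ, §§6.4, 14.4].

2. The distribution $I_a^\Phi$ is a sum of terms indexed by semisimple orbits $\mathfrak o$. As $\Phi$ varies, these orbits correspond bijectively to the families $(V_i)$, where $V_i$ is a class of hermitian spaces of rank $n_i$ over $E\otimes_FF_i$. Each term is given by the same formula, with a function $f^\flat_{\mathfrak o}$ attached to $f^\Phi$ [CZ, §§8.4, 11.4, 15.4].

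3. These descents are carried out place by place, and they preserve regular semisimple orbital integrals near the point considered. Every function supported near the fibre arises in this way. For all but finitely many $\mathfrak o$, the orbital integrals of $f^\flat_{\mathfrak o}$ vanish at some place. Matching functions descend to matching functions [CZ, §§6.4, 11.4, 13.4].

4. Stability and the identity (6.1) hold for these products; they are proved in that generality in the inductions of [CZ, §§6.5, 11.5, 13.4].

**7.1.2.** For $\tau=(\tau_i)\in\mathcal T_a$, define

$$I^\eta_{a,\tau}(f)=\Big(O\otimes\bigotimes_iI_{\tau_i}\Big)(f^\flat),\qquad I^\Phi_{a,\tau}(f^\Phi)=\sum_{\mathfrak o}\Big(O\otimes\bigotimes_iI^{V_i}_{\tau_i}\Big)(f_{\mathfrak o}^\flat).$$

Over $F_i$ we use the character $\psi\circ\operatorname{Tr}_{F_i/F}$. The tensor products make sense by continuity.

### 7.2. Proof of Theorem 1.1.4.1

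**7.2.1.** Choose a finite place $v$ of $F$, outside any prescribed finite set, which splits completely in $E$ and in all the $F_i$. Apply Proposition 6.1.1.1 to one factor after another, at places of the $F_i$ above $v$. This expresses

$$O\otimes\bigotimes_iI_{\tau_i}$$

as an iterated limit of $O\otimes\bigotimes_iI_i$ composed with operators acting at $v$. These operators are the same on the linear side and for every $\mathfrak o$.

By item 4 of §7.1.1, the refined product distributions are therefore stable. They are supported in the fibre by Theorem 5.2.2.1. Item 3 then shows that the definitions of §7.1.2 do not depend on the descended functions chosen. It also shows that the sum over $\mathfrak o$ is finite, and that $I^\eta_{a,\tau}$ and $I^\Phi_{a,\tau}$ are stable and supported above $a$.

The expansions follow from Theorem 5.2.2.1. They converge absolutely by the estimate of Proposition 5.1.1.1. This proves assertion 1.

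Suppose that $f$ matches all the $f^\Phi$. Then the descended functions match, and we may take their components at $v$ to be the unit function. They still match after applying the operators at $v$. Apply (6.1) for the product and pass to the iterated limit in this finite sum. This gives assertion 2.

Finally, let $\tau$ be complete. By Proposition 5.3.1.1, the only orbit $\mathfrak o$ which contributes is the one with $V_i=V_{\xi_i}$ for all $i$. It determines $\Phi$. On both sides, the product distribution is a nonzero Euler product. By item 3, the same holds for $I^\eta_{a,\tau}$ and $I^\Phi_{a,\tau}$. This proves assertion 3. ∎
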